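# A short proof of the Nekhoroshev theorem for the Benjamin–Ono equation, with the sharp hypothesis on the data

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bambusi and Gérard proved that, under analytic Hamiltonian perturbations, the actions of the Benjamin–Ono equation are stable for exponentially long times near finite gap tori. We give a short proof with the same stability exponents. It replaces the normal form theorem by one explicit almost conserved quantity and one application of the Schwarz lemma.

The original statement allows a larger initial tail than the original proof treats. In a separate section we show that the statement is false with that larger tail, and that the exponent in our hypothesis is optimal.

## 1. Setting and results

Let $\mathfrak h$ be the space of complex sequences with $\|\xi\|^2=\sum_{n\ge1}n^2|\xi_n|^2<\infty$. Put
$$\gamma_n=|\xi_n|^2,\qquad s_n=\sum_{k\ge n}\gamma_k .$$

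We use one fact about the Benjamin–Ono equation, the same one from which [BG] starts.

**Birkhoff coordinates** [GK, GKT1, GKT2]. *There is a real analytic diffeomorphism from the space of real, mean zero functions in $H^{1/2}(\mathbb T)$ onto $\mathfrak h$. It turns $\partial_tu=\partial_x\nabla H$ into $\dot\xi=X_H(\xi):=(i\,\partial H/\partial\bar\xi_n)_n$, and it turns the Benjamin–Ono Hamiltonian into*
$$H_{BO}=\sum_n n^2\gamma_n-\sum_n s_n^2 .$$

The frequencies are therefore
$$\omega_n=\frac{\partial H_{BO}}{\partial\gamma_n}=\sum_{l\le n}(2l-1-2s_l).\tag{1}$$

Fix $N\ge1$ and $0<E_m<E_M$, and write
$$a=\frac1{2(N+1)},\qquad \operatorname{tail}(\xi)=\sum_{n>N}n^2\gamma_n .$$
The $N$-gap states form the set $\mathcal G^N=\{\gamma_1,\dots,\gamma_N>0,\ \operatorname{tail}(\xi)=0\}$. We study $H=H_{BO}+\epsilon P$ under the following assumption, which is unaffected by the passage to Birkhoff coordinates.

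**(H)** The function $P$ and the $\mathfrak h$-valued map $X_P$ are real analytic near $\mathcal G^N$.

The initial data satisfy
$$E_m\le\gamma_n(0)\le E_M\qquad(n\le N).\tag{2}$$

### The known result

The main theorem of Bambusi and Gérard [BG, Theorem 2.2] assumes (H), (2), and that $P$ and $X_P$ are bounded on bounded subsets of a neighbourhood of $\mathcal G^N$. Its conclusion, for small $\epsilon$, is
$$|\gamma_n(t)-\gamma_n(0)|\le C_2|\epsilon|^a,\qquad \operatorname{tail}(\xi(t))\le C_3|\epsilon|^a\qquad\text{for }|t|\le C_4e^{C_5|\epsilon|^{-a}}.\tag{3}$$

The hypothesis on the initial tail needs a correction. (We refer to the arXiv version of December 2023.) It is printed as $\operatorname{tail}(\xi(0))<C_1|\epsilon|^a$. The proof in §3.4 of [BG] assumes instead that the tail is at most
$$\epsilon_2=\frac{10N^3}{qQ^{1/N}}\asymp\frac{|\epsilon|^a}{q},$$
where $q\le Q\asymp|\epsilon|^{-Na}$ is a Dirichlet denominator depending on the datum. Uniformly in the datum, that proof therefore covers tails of order $|\epsilon|^{1/2}$.

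### Results

**Theorem 1.** *Assume (H). There are $\rho_0,c,C>0$ with the following property. Suppose that $0<\rho\le\rho_0$, that (2) holds, and that*
$$|\epsilon|\le\rho^{2(N+1)},\qquad \operatorname{tail}(\xi(0))\le\rho^{N+1}.$$
*Then the solution exists for $|t|\le e^{c/\rho}$ and satisfies there*
$$\sum_{n\ge1}n^2|\gamma_n(t)-\gamma_n(0)|\le C\rho .$$
*In particular, for any $C_1>0$, conclusion (3) holds for small $\epsilon$ whenever $\operatorname{tail}(\xi(0))\le C_1|\epsilon|^{1/2}$.*

Proposition 4 below also gives (3) for tails $O(|\epsilon|^a/q)$, so we recover every case proved in [BG]. Under the printed hypothesis, Theorem 1 gives (3) with $a$ replaced by $a/(N+1)$. We do not prove the printed statement itself, because it is false.

**Theorem 2.** *Let $N\ge1$, $0<b<1/2$, $E_m=1/2$ and $E_M=2$. There are a perturbation $P$ satisfying all the assumptions of [BG], a sequence $\epsilon\to0^+$, solutions satisfying (2), and times $t_\epsilon$, such that*
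$$\operatorname{tail}(\xi(0))=o(\epsilon^b),\qquad \log t_\epsilon=o(\epsilon^{-a}),$$
*while*
$$\epsilon^{-a}|\gamma_1(t_\epsilon)-\gamma_1(0)|\to\infty,\qquad \epsilon^{-a}\operatorname{tail}(\xi(t_\epsilon))\to\infty .$$

Thus (3) holds for all data with tail $O(|\epsilon|^b)$ if and only if $b\ge1/2$. The printed statement is the case $b=a$.

### What is simpler, and credit

The only earlier proof I know is that of [BG]. It introduces action–angle variables, estimates the Hamiltonian on adapted complex domains, and imports the iterative normal form theorem of [B]. It then carries two Lyapunov functions through the normalizing transformation and back.

For finite dimensional maps, Gelfreich and Vieiro [GV] avoid normal forms. They instead embed the map approximately in an autonomous Hamiltonian flow, with constants that depend on the dimension.

Our proof needs no normal form, no iteration and no interpolating flow. **Sections 2 and 3 are the whole proof of Theorem 1**, including the exponential estimate. Section 4 proves Theorem 2 and is independent of them.

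Combining convexity with approximation by periodic tori is Lochak's method [L, LN], as in [BG]. Lemma 3 is a form of Neishtadt's averaging theorem [Ne]. Finite differences were used to evaluate modified energies by Skeel and Hardy [SH], and our weights appear in Moan and Niesen [MN]. Estimating finite differences through a complex parameter comes from [GV].

What is new is the quantity (6) with its exact derivative (8), the moving frame of Section 3, and Theorem 2. For other instability examples in high dimension, see [BK].

## 2. An averaging lemma

Let $Z$ be a complex Banach space, with an antisymmetric bilinear form satisfying $|\Omega(x,y)|\le A\|x\|\|y\|$. Let $O\subset Z$ be open. Let $W:\mathbb R\times O\to\mathbb C$ and $X:\mathbb R\times O\to Z$ be continuous, $T$-periodic in $t$ and holomorphic in $x$, with
$$d_xW=\Omega(X,\cdot),\qquad\|X\|\le\mu .$$
Write $\langle W\rangle(x)=\frac1T\int_0^TW(t,x)\,dt$.

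**Lemma 3.** *Let $m\ge1$ be an integer, and let $x$ solve $\dot x=X(t,x)$ on $[0,t_1]$, where $t_1\le4^mT$. Suppose that $O$ contains the ball of radius $3m\mu T$ about each $x(t)$. Then*
$$|\langle W\rangle(x(t_1))-\langle W\rangle(x(0))|\le6A\mu^2mT .$$

*Proof.* By rescaling, assume $A=T=1$. The solution extends to $[-m,t_1+m]$.

**The weights.** For $0<|k|\le m$ put
$$c_k=\frac{(-1)^{k+1}}k\binom{2m}{m+k}\Big/\binom{2m}m .$$
Then $c_{-k}=-c_k$ and $|kc_k|\le1$. The $2m$-th difference of a polynomial of degree less than $2m$ vanishes. Applying this to $1$ and to $p(k)/k$ gives
$$\sum_{k=1}^m2kc_k=1,\qquad\sum_{0<|k|\le m}c_kp(k)=0\quad\text{if }\deg p\le2m\text{ and }k^2\mid p.\tag{4}$$
Also $2k\binom{2m}{m+k}=(m+k)\binom{2m}{m+k}-(m+k+1)\binom{2m}{m+k+1}$, which telescopes to
$$\sum_{k=1}^mk^2|c_k|=m/2.\tag{5}$$

**The almost conserved quantity.** For $0\le t\le t_1$ define
$$\mathcal E(t)=\sum_{k=1}^mc_k\left[\int_{t-k}^{t+k}W(s,x(s))\,ds-\int_{t-k}^t\Omega\big(\dot x(s),\,x(s+k)-x(t)\big)\,ds\right].\tag{6}$$
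Both $\|\dot x\|$ and $\|d_xW\|$ are at most $\mu$. So the first integral is within $\mu^2k^2$ of $2k\langle W\rangle(x(t))$, and the second has modulus at most $\mu^2k^2$. By (4) and (5),
$$|\mathcal E(t)-\langle W\rangle(x(t))|\le m\mu^2.\tag{7}$$

By periodicity, the derivative of the first integral is $W(t,x(t+k))-W(t,x(t-k))$. By antisymmetry, the derivative of the second is $\Omega(\dot x(t),x(t+k)-x(t-k))$. Fix $t$ and introduce the Taylor remainder
$$f(y)=W(t,y)-W(t,x(t))-d_xW(t,x(t))[y-x(t)].$$
Since $\Omega(\dot x(t),\cdot)=d_xW(t,x(t))$, we obtain
$$\dot{\mathcal E}(t)=\sum_{0<|k|\le m}c_k\,f(x(t+k)).\tag{8}$$

**The Schwarz lemma.** Let $x_\lambda$ solve $\dot x_\lambda(s)=\lambda X(s,x_\lambda(s))$ with $x_\lambda(t)=x(t)$. For complex $|\lambda|\le2$ and $|s-t|\le m$, this solution exists, is holomorphic in $\lambda$, and stays within $2\mu|s-t|$ of $x(t)$. Put
$$F(\lambda)=\sum_{0<|k|\le m}c_k\,f(x_\lambda(t+k)).$$
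Since $|f(y)|\le2\mu\|y-x(t)\|$, we have $|F|\le8m\mu^2$ on $|\lambda|\le2$.

We claim that $F(\lambda)=O(\lambda^{2m+1})$ at $0$. The period map $\Psi_\lambda$, from time $t$ to time $t+1$, is the identity when $\lambda=0$. Hence the operation $g\mapsto g\circ\Psi_\lambda-g$ raises the order of vanishing in $\lambda$ by at least one. So the $(j+1)$-st difference of the sequence $k\mapsto x_\lambda(t+k)=\Psi_\lambda^k(x(t))$ is $O(\lambda^{j+1})$.

It follows that the coefficient of $\lambda^j$ in $x_\lambda(t+k)-x(t)$ is a polynomial in $k$ of degree at most $j$. This polynomial vanishes at $k=0$. Since $f$ vanishes to second order at $x(t)$, the coefficient of $\lambda^j$ in $f(x_\lambda(t+k))$ is a polynomial of degree at most $j$ divisible by $k^2$. The claim follows from (4).

The Schwarz lemma now gives
$$|\dot{\mathcal E}(t)|=|F(1)|\le4m\mu^2\,4^{-m}.$$
Integrate over $[0,t_1]$ and use (7) at both ends. ∎

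## 3. Proof of Theorem 1

**Conventions.** On $\mathfrak h$ we have $dP=\Omega_0(X_P,\cdot)$, where $\Omega_0(\xi,\xi')=2\operatorname{Im}\sum\xi_n\bar\xi_n'$. We complexify $\mathfrak h$ by treating $\bar\xi$ as an independent variable $\tilde\xi$. The resulting space $\mathfrak h_{\mathbb C}$ has squared norm $\frac12(\|\xi\|^2+\|\tilde\xi\|^2)$.

The set $\mathcal K$ of states satisfying (2) with zero tail is compact. By (H), there are $\kappa>0$ and $M\ge1$ such that $P$ and $X_P$ are holomorphic and bounded by $M$ on the complex $\kappa$-neighbourhood of $\mathcal K$.

The equation is a Lipschitz perturbation of $\dot\xi_n=in^2\xi_n$. So it has a unique solution for as long as $\operatorname{dist}(\xi,\mathcal K)\le\kappa/2$. The usual proof that $H$ is conserved applies. Indeed, $(e^{-in^2t}\xi_n)_n$ is $C^1$ in $\mathfrak h$, and $dP=\Omega_0(X_P,\cdot)$ is continuous for the norm $(\sum n^{-2}|\xi_n|^2)^{1/2}$, in which $\xi$ is $C^1$.

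Constants below depend only on $P,N,E_m,E_M$.

**Proposition 4.** *There are $c,C>0$ with the following property. Let $q\ge1$ be an integer, and let $\gamma^*=(\gamma_1^*,\dots,\gamma_N^*,0,\dots)$ have entries in $q^{-1}\mathbb Z$. Put*
$$d(t)=\sum_nn^2|\gamma_n(t)-\gamma_n^*|.$$
*Suppose that (2) holds and that $r>0$ satisfies*
$$d(0)\le r,\qquad|\epsilon|\le r^2,\qquad qr\le c.$$
*Then $d(t)\le Cr$ for $|t|\le e^{c/(qr)}$.*

*Proof.* We treat $t\ge0$; negative times are handled in the same way. Let $s_n^*=\sum_{k\ge n}\gamma_k^*$ and $\sigma=s-s^*$, so that $\|\sigma\|_{\ell^2}\le\|\sigma\|_{\ell^1}\le d$. Suppose that
$$\|\sigma\|_{\ell^2}^2\le5Mr^2,\qquad\operatorname{dist}(\xi,\mathcal K)\le\kappa/2\tag{9}$$
on an interval $[0,t_1]$ with $t_1\le e^{c/(qr)}$. For small $c$, both inequalities are strict at $t=0$. We show that $d\le Cr$ on this interval and that both inequalities are strict at $t_1$. The proposition then follows by continuity.

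**Energy controls the tail.** Conservation of $H=\|\xi\|^2-\|s\|_{\ell^2}^2+\epsilon P$ and (9) give $\|\xi(t)\|^2-\|\xi(0)\|^2=O(r)$. For $n\le N$ we have $\gamma_n-\gamma_n^*=\sigma_n-\sigma_{n+1}=O(r)$. Subtracting these $N$ modes shows that the tail is $O(r)$. Hence, for small $c$,
$$d\le Cr,\qquad\operatorname{dist}(\xi,\mathcal K)\le C\sqrt r\le\kappa/4.\tag{10}$$

**A moving frame.** For a sequence $\alpha$ put
$$(U_\alpha\xi)_n=e^{i(\alpha_1+\dots+\alpha_n)}\xi_n,$$
with the opposite phases acting on $\tilde\xi$. For real $\alpha$ this is an isometry preserving $\Omega_0$ and $\mathcal K$. It is holomorphic in $\alpha\in\ell^1_{\mathbb C}$, with $\|U_\alpha-1\|\le e^{\|\alpha\|_{\ell^1}}-1$.

Let $\nu_n=2n-1-2s_n^*$. Then $U_{\nu t}$ has period $T=2\pi q$. Define $\alpha(t)$ and $w(t)$ by
$$\alpha(t)=-2\int_0^t\sigma,\qquad\xi=U_{\nu t+\alpha}\,w .$$
By (1), the triple $x=(\alpha,\sigma,w)$ solves $\dot x=X(t,x)$, where
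$$X(t,x)=\Big(-2\sigma,\ \ \epsilon\,ds(\xi)[X_P(\xi)],\ \ \epsilon\,U_{\nu t+\alpha}^{-1}X_P(\xi)\Big),\qquad\xi=U_{\nu t+\alpha}w .$$
Here $s$ is viewed as a bounded quadratic map from $\mathfrak h$ to $\ell^1$.

Regard $\alpha,\sigma,w$ as independent variables in $Z=\ell^1_{\mathbb C}\times\ell^1_{\mathbb C}\times\mathfrak h_{\mathbb C}$. Then $d_xW=\Omega(X,\cdot)$ for
$$W=-\sum_n\sigma_n^2+\epsilon P(U_{\nu t+\alpha}w),\qquad\Omega(x,x')=\alpha\cdot\sigma'-\sigma\cdot\alpha'+\Omega_0(w,w').$$
This is immediate for the derivatives in $\sigma$ and $w$. For $\alpha$, note that $\partial_{\alpha_n}\xi=X_{s_n}(\xi)$, so
$$\partial_{\alpha_n}W=\epsilon\,\Omega_0(X_P,X_{s_n})=-\epsilon\,ds_n[X_P].$$

**Applying the lemma.** Give $Z$ the norm
$$\|x\|=\max\big(\|\alpha\|_{\ell^1},\ \|\sigma\|_{\ell^1}/r,\ \|w\|/r\big).$$
Since $r\le1$, we may take $A=4r$. Let $O$ be the union of the balls of radius $\kappa_1$ about the points $x(t)$, $0\le t\le t_1$, where $\kappa_1$ is a small constant. By (10), for $x\in O$ and every real $t$, the point $U_{\nu t+\alpha}w$ lies in the complex $\kappa$-neighbourhood of $\mathcal K$. Moreover,
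$$\|X\|\le C(r+|\epsilon|/r)\le 2Cr=:\mu .$$

Take $m=\lfloor c_1/(qr)\rfloor$, with the constant $c_1$ so small that
$$3m\mu T\le\kappa_1,\qquad 6A\mu^2mT\le r^2 .$$
If $c\le c_1/2$, then $m\ge1$ and $t_1\le4^m$. Along the solution, $\langle W\rangle$ is within $Mr^2$ of $-\|\sigma\|_{\ell^2}^2$. Lemma 3 therefore gives
$$\|\sigma(t_1)\|_{\ell^2}^2\le r^2+2Mr^2+r^2<5Mr^2 .$$
Together with (10), this shows that (9) is strict at $t_1$. ∎

*Proof of Theorem 1.* By Dirichlet's theorem, there are an integer $1\le q\le\rho^{-N}$ and numbers $\gamma_n^*\in q^{-1}\mathbb Z$ with $|\gamma_n(0)-\gamma_n^*|\le\rho/q$ for $n\le N$. Both $|\epsilon|^{1/2}$ and the initial tail are at most $\rho^{N+1}\le\rho/q$. Apply Proposition 4 with $r=(N^3+1)\rho/q$.

For the last assertion, take $\rho=(1+C_1)|\epsilon|^a$. ∎

The datum-dependent case treated in [BG] is Proposition 4 with $r$ a constant multiple of $|\epsilon|^a/q$.

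## 4. The hypothesis on the tail is sharp

We first build an example at a single scale $R$. Notation introduced in Sections 2 and 3 is not used here, except for $\mathfrak h_{\mathbb C}$.

**Proposition 5.** *Fix integers $N,p\ge1$. There is an integer $L>N$ such that, for every large perfect square $R$, there are a real polynomial $Q_R(\xi,\bar\xi)$ and an orbit of $H_{BO}+Q_R$ with the following properties.*

1. *The polynomial and the orbit involve only modes in $[1,L+1]\cup[R^{1/2},R^{L/2}]$. Every monomial of $Q_R$ has degree at least two in the modes of the second interval.*
2. *We have $|Q_R|+\|X_{Q_R}\|\le R^{-p}$ on the ball of radius $R$ in $\mathfrak h_{\mathbb C}$.*
3. *Initially, $\gamma_n=1+R^{-n}$ for $n\le N$, and the tail is $O(R^{-N-1})$.*
4. *At some time in $[1,\exp(R\log^5R)]$, we have $\gamma_1=1+2/R$, and the tail is at least $1/(2R)$.*

*Proof of Theorem 2.* Choose $k$ with $2(N+1)<k<(N+1)/b$, and an integer $p\ge k+1$. Let $R$ run through a sequence of large squares for which the intervals $[R^{1/2},R^{L/2}]$ are disjoint and lie above $L+1$. Put
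$$\epsilon_R=R^{-k},\qquad P=\sum_R\epsilon_R^{-1}Q_R .$$

By property 2, $P$ and $X_P$ are entire and bounded on bounded sets. By property 1 they vanish on $\mathcal G^N$. So in the original variable $u$ they are also analytic and bounded on a neighbourhood of $\mathcal G^N$, as [BG] requires.

By property 1 again, $X_{Q_{R'}}$ vanishes along the orbit of scale $R$ whenever $R'\ne R$. That orbit is therefore an orbit of $H_{BO}+\epsilon_RP$. Since $kb<N+1$ and $ka>1$, properties 3 and 4 give the theorem. ∎

To prove Proposition 5, we construct a drifting path made of integrable orbit segments separated by tiny jumps. The path does not return close to itself, so polynomial bumps can act on its segments almost independently. Brouwer's theorem then removes all the jumps at once.

### Step 0. Parameters

Set
$$\Lambda=\lceil\log R\rceil,\qquad K=R\Lambda^3,\qquad\delta=R^{-N-1},\qquad\eta=R^{-8(N+4)},$$
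$$J=\eta^{-K},\qquad B=\eta^{-3},\qquad\tau=R^{p+4}/\eta .$$
Fix $L$, independent of $R$, such that $R^{L-2}\ge\max(\tau,B^3)$. We use only the modes in the two disjoint sets
$$\mathcal A=\{1,\dots,L+1\}\cup\{R^{l/2}:1\le l\le L\},\qquad\mathcal B=\{B+1,\dots,2B\}.$$
All other modes are zero and remain zero. The index $*$ denotes the highest mode, $n_*=R^{L/2}$. We write $\xi_n=\sqrt{\gamma_n}\,e^{i\phi_n}$.

Asymptotic notation refers to $R\to\infty$ with $N,p$ fixed, and is uniform in everything else. Since $\log J\asymp R\Lambda^4$, any quantity bounded by $\exp(O(R\Lambda^3))$ is at most $J^{o(1)}$. This includes every fixed power of $R$, and in particular the number of modes.

### Step 1. The path

Let
$$\gamma_n^0=\mathbf 1_{n\le N}+R^{-n}\quad(n\le L+1),\qquad\gamma_n^0=\frac{\delta}{Bn^2}\quad(\text{other }n\in\mathcal A\cup\mathcal B).$$
These actions satisfy property 3.

For $0\le j\le J$, define $\gamma^j$ by changing two entries of $\gamma^0$. Put $\gamma_1^j=\gamma_1^0+j/(RJ)$, and adjust $\gamma_*$ along the level curve of $H_{BO}$, so that
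$$H_{BO}(\gamma^j)=H_{BO}(\gamma^0).$$
This is possible because, while $n_*^2\gamma_*\le1$, formula (1) gives $\omega_1=1-2N+o(1)$ and $\omega_n=n^2+O(1)$. The level curve thus has slope $n_*^2\,d\gamma_*/d\gamma_1=2N-1+o(1)$. In particular,
$$|\gamma^{j+1}-\gamma^j|=O(1/J),\qquad \gamma_1^J=1+2/R,\qquad n_*^2\gamma_*^J\ge1/(2R).\tag{11}$$

Let
$$h=H_{BO}+\sum_{n\in\mathcal B}\lambda_n\gamma_n,$$
where the numbers $\lambda_n\in[0,R^{-p-3}]$ will be chosen in Step 3. The value $h(\gamma^j)$ does not depend on $j$. The frequencies $\omega^j=\nabla h(\gamma^j)$ satisfy
$$\sum_{n\ne*}|\omega_n^j|=O(\omega_*^j/R).\tag{12}$$

Choose $\tau_j\in[\tau,2\tau]$ with $\omega_*^j\tau_j\in\frac\pi2+\pi\mathbb Z$. This choice does not involve $\lambda$. Let $I_j=[t_j-\tau_j,t_j+\tau_j]$, for $0\le j<J$, be consecutive intervals starting at time $0$.

On $I_j$, the path $z(t)$ has actions $\gamma^j$ and angular velocities $\omega^j$. Its angles are continuous in $t$ and start at $0$. Let $z_j$ be the initial point of the $j$-th segment, and let $\zeta_j=z(t_j)$ be its midpoint. Let $z_J$ have actions $\gamma^J$ and the final angles of the path.

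By the choice of $\tau_j$, the coordinate $\xi_*$ is real at each $z_j$ and purely imaginary at each $\zeta_j$.

### Step 2. No returns at short times

We claim that
$$|t|\le2\tau,\quad|\omega_*^jt|>\frac1R\quad\Longrightarrow\quad\operatorname{dist}(\omega_n^jt,2\pi\mathbb Z)>\frac1{100R}\ \text{ for some }n\in\mathcal A.\tag{13}$$

Drop the index $j$ and set $\omega_0=0$. By (1),
$$D_n:=\omega_{n+1}-2\omega_n+\omega_{n-1}=2+2\gamma_n\qquad(1\le n\le L).$$
Define
$$f_{-n}=D_n-(1+\mathbf 1_{n\le N})D_L\quad(1\le n<L),\qquad f_0=D_L,\qquad f_l=\omega_{R^{l/2}}\quad(1\le l\le L).$$
Then $R^l/2\le f_l\le4R^l$ for $-L<l\le L$. Each $f_l$ is an integer combination of the $\omega_n$, $n\in\mathcal A$, whose coefficients have absolute sum at most $12$.

Suppose that the conclusion of (13) fails. Then every $f_lt$ is within $12/(100R)$ of $2\pi\mathbb Z$. So $|f_lt|\le1$ implies $|f_lt|\le12/(100R)$, and hence $|f_{l+1}t|\le1$.

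Since $|f_{1-L}t|\le8\tau R^{1-L}\le1$, induction gives $|\omega_*t|=|f_Lt|\le1$. Thus $|\omega_*t|\le1/(100R)$, a contradiction.

### Step 3. No returns at long times

Put
$$S_j(\xi)=\frac1B\sum_{n\in\mathcal B}\frac{\xi_n}{\zeta_{j,n}} .$$
We choose $\lambda$ so that, along the whole path and for all $j$,
$$|S_j(z(t))|\le\eta\qquad\text{whenever }|t-t_j|\ge\tau.\tag{14}$$

Take the $\lambda_n$ independent and uniform in $[0,R^{-p-3}]$. For fixed $j$ and $t$ as in (14), $S_j(z(t))$ is an average of $B$ independent variables. Each is a deterministic phase times $e^{i\lambda_n(t-t_j)}$, so its mean has modulus at most $2R^{p+3}/\tau=2\eta/R$. Hoeffding's inequality, applied to the real and imaginary parts, gives
$$\Pr\big(|S_j(z(t))|>\eta/2\big)\le4e^{-B\eta^2/64}=4e^{-1/(64\eta)}.$$

The function $t\mapsto S_j(z(t))$ is $5B^2$-Lipschitz. So it suffices to have the bound $\eta/2$ at $J^2R^{O(1)}=\exp(O(R\Lambda^4))$ pairs $(j,t)$. By the union bound, some choice of $\lambda$ achieves this.

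### Step 4. The perturbation

For each $j<J$, write $u_n=\xi_n/\zeta_{j,n}$ and define
$$g_j=|S_j|^{2K}\,(\operatorname{Re}u_*)^2\prod_{n\in\mathcal A}\Big|\frac1{R\Lambda}\sum_{k=0}^{R\Lambda-1}u_n^k\Big|^{2\Lambda},$$
$$\ell_j=\sum_{n\ne*}v_{jn}\operatorname{Im}u_n+\sum_nv_{jn}'(\gamma_n-\gamma_n^j).$$
Let
$$V_v=\sum_{j<J}g_j\ell_j .$$
Here $v_j=(v_{jn},v'_{jn})_n$, and $v=(v_j)_j$ ranges over the real cube $\mathcal C$ in which every entry has modulus at most $J^{-7/8}$.

We estimate $V_v$. Let $e_j$ be $\delta^{-1/2}$ times the restriction of $\zeta_j$ to $\mathcal B$. This is a unit vector of $\mathfrak h$, and $S_j(\xi)=\delta^{-1/2}\langle\xi,e_j\rangle$.

By (14), $|\langle e_i,e_j\rangle|\le\eta$ for $i\ne j$. The Gram matrix of the tensor powers $e_j^{\otimes K}$ therefore has norm at most $1+J\eta^K=2$. For $\|\xi\|^2\le R^3$ this gives
$$\sum_j|S_j(\xi)|^{2K}=\delta^{-K}\sum_j|\langle\xi^{\otimes K},e_j^{\otimes K}\rangle|^2\le2(R^3/\delta)^K=2J^{1/8}.$$
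By Cauchy–Schwarz, the same bound holds for the sum of the moduli of the complexified terms, on the ball of radius $2R$ in $\mathfrak h_{\mathbb C}$.

All the actions $\gamma_n^j$ are at least $R^{-O(1)}$. So on that ball the remaining factors of $g_j$ are at most $\exp(O(R\Lambda^3))$, and $|\ell_j|\le J^{-7/8+o(1)}$. By Cauchy's estimates,
$$V_v,\ dV_v,\ d^2V_v,\ X_{V_v}\ \text{ are at most }J^{-3/4+o(1)}\text{ on the ball of radius }R.\tag{15}$$

Consequently
$$Q_R=\sum_{n\in\mathcal B}\lambda_n\gamma_n+V_v$$
satisfies properties 1 and 2 for every $v\in\mathcal C$.

### Step 5. The effect on one segment

Follow the orbit of $h+V_v$ from $z_j$ during $I_j$. Let $F_j(v)$ be its endpoint minus $z_{j+1}$, in the coordinates $(\gamma,\phi)$, with the angles lifted to $\mathbb R$ and the coordinate $\gamma_*$ omitted. Thus $F_j$ and $v_j$ have the same number of components.

Since $h$ is quadratic in the actions, the deviation $(\Delta\gamma,\Delta\phi)$ of this orbit from $z(t)$ satisfies exactly
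$$\frac d{dt}\Delta\gamma=-\partial_\phi V_v,\qquad\frac d{dt}\Delta\phi=h''\Delta\gamma+\partial_\gamma V_v.\tag{16}$$
The quantities $\tau$, $\|h''\|$ and $1/\gamma_n^j$ are at most $R^{O(1)}$. Integrate the first equation and then the second, using (15). This shows that the orbit exists on $I_j$ and that its deviation is at most $J^{-3/4+o(1)}$. In particular, $F_j$ is continuous on $\mathcal C$.

We make two replacements in (16).

- We evaluate $dV_v$ at $z(t)$ rather than on the orbit. By (15), this changes the endpoint by at most $J^{-3/2+o(1)}$.
- We discard the terms $g_i\ell_i$ with $i\ne j$. By (14), this changes it by at most $J\eta^{2K-1}J^{-7/8+o(1)}=J^{-15/8+o(1)}$.

Including the jump (11), we obtain
$$F_j(v)=A_jv_j+O(1/J),\qquad A_j=\begin{pmatrix}-M_j&0\\ G_j&m_j\,\mathrm{Id}\end{pmatrix},\qquad\|G_j\|\le J^{o(1)}.\tag{17}$$
To describe the diagonal blocks, let $\beta(\theta)$ be the value of $g_j$ at $u_n=e^{i\theta_n}$. Then
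$$m_j=\int_{-\tau_j}^{\tau_j}\beta(\omega^jt)\,dt,\qquad(M_j)_{nk}=\int_{-\tau_j}^{\tau_j}\partial_{\theta_n}(\beta\sin\theta_k)(\omega^jt)\,dt\quad(n,k\ne*).$$
The second block column of $A_j$ has the stated form because $\gamma_n-\gamma_n^j$ vanishes on the segment.

We claim that
$$\|A_j^{-1}\|\le J^{o(1)}.\tag{18}$$

The trigonometric polynomial $\beta$ is nonnegative. Its Fourier coefficients are nonnegative, sum to $\beta(0)=1$, and are supported on frequencies of $\ell^1$ norm at most $3K$. Hence
$$0\le\beta\le1,\qquad\sum_n|\partial_{\theta_n}\beta|\le3K .$$
It follows that $\beta(\omega^jt)\ge1/2$ when $|\omega_*^jt|\le1/(6K)$. Therefore
$$m_j\ge\frac1{6K\omega_*^j}.$$

To estimate the absolute row sums of $M_j-m_j\mathrm{Id}$, split the integrals into two ranges.

- Where $|\omega_*^jt|>1/R$, (13) shows that one of the normalized geometric sums in $g_j$ has modulus at most $100\pi/\Lambda$. There $\beta$ and $\nabla\beta$ are at most $R^{O(1)}(100\pi/\Lambda)^{2\Lambda-1}$, which is smaller than every fixed power of $1/R$. This range contributes $o(m_j)$.
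- Where $|\omega_*^jt|\le1/R$, (12) gives $\sum_{k\ne*}|\theta_k|=O(R^{-2})$. This range contributes at most
$$\int\Big(|1-\cos\theta_n|+3K\sum_{k\ne*}|\sin\theta_k|\Big)dt=O\Big(\frac K{R^3\omega_*^j}\Big)=O\Big(\frac{K^2}{R^3}\Big)m_j=o(m_j).$$

Thus $M_j=m_j(\mathrm{Id}+o(1))$ in the $\ell^\infty$ operator norm, and (18) follows.

### Step 6. Removing the jumps

By (17) and (18), the continuous map
$$v\longmapsto\big(v_j-A_j^{-1}F_j(v)\big)_j$$
has entries of size at most $J^{-1+o(1)}$. So it maps $\mathcal C$ into itself. Brouwer's theorem gives $v\in\mathcal C$ with $F_j(v)=0$ for all $j$.

For this $v$, the endpoint of the $j$-th orbit segment agrees with $z_{j+1}$, except possibly in $\gamma_*$. At both ends of the segment $\xi_*$ is real, so $V_v$ vanishes there, because of the factors $\operatorname{Re}u_*$. Conservation of $h+V_v$ then shows that the value of $h$ at the endpoint is $h(\gamma^j)=h(\gamma^{j+1})$. Since $\partial h/\partial\gamma_*>0$ in this region, the coordinate $\gamma_*$ agrees as well.

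The segments therefore join into one exact orbit from $z_0$ to $z_J$. Its duration lies between $1$ and $4\tau J\le\exp(R\log^5R)$. By (11) it has property 4. This proves Proposition 5. ∎

## References

[B] D. Bambusi, *Nekhoroshev theorem for small amplitude solutions in nonlinear Schrödinger equations*, Math. Z. 230 (1999), 345–387.

[BG] D. Bambusi and P. Gérard, *A Nekhoroshev theorem for some perturbations of the Benjamin–Ono equation with initial data close to finite gap tori*, Math. Z. 307 (2024), article 54; arXiv:2312.02833.

[BK] J. Bourgain and V. Kaloshin, *On diffusion in high-dimensional Hamiltonian systems*, J. Funct. Anal. 229 (2005), 1–61.

[GK] P. Gérard and T. Kappeler, *On the integrability of the Benjamin–Ono equation on the torus*, Comm. Pure Appl. Math. 74 (2021), 1685–1747.

[GKT1] P. Gérard, T. Kappeler and P. Topalov, *Sharp well-posedness results of the Benjamin–Ono equation in $H^s(\mathbb T,\mathbb R)$ and qualitative properties of its solutions*, Acta Math. 231 (2023), 31–88.

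[GKT2] P. Gérard, T. Kappeler and P. Topalov, *On the analyticity of the nonlinear Fourier transform of the Benjamin–Ono equation on $\mathbb T$*, arXiv:2109.08988, Theorem 1.1.

[GV] V. Gelfreich and A. Vieiro, *Nekhoroshev theory and discrete averaging*, arXiv:2411.02190.

[L] P. Lochak, *Canonical perturbation theory via simultaneous approximation*, Russian Math. Surveys 47 (1992), 57–133.

[LN] P. Lochak and A. Neishtadt, *Estimates of stability time for nearly integrable systems with a quasiconvex Hamiltonian*, Chaos 2 (1992), 495–499.

[MN] P. C. Moan and J. Niesen, *On an asymptotic method for computing the modified energy for symplectic methods*, arXiv:1304.0673.

[Ne] A. Neishtadt, *The separation of motions in systems with rapidly rotating phase*, J. Appl. Math. Mech. 48 (1984), 133–139.

[SH] R. D. Skeel and D. J. Hardy, *Practical construction of modified Hamiltonians*, SIAM J. Sci. Comput. 23 (2001), 1172–1188.
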